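# The growth rate and the leading spectrum of Garside's normal form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_n$ be the transition matrix of Garside's normal form for braids on $n$ strands. We determine the asymptotics of its spectral radius, which is the growth rate of the braid group with respect to simple braids. This answers a question of Dehornoy. We also count braids of Garside length at most $d$ asymptotically, uniformly in $d$. We then determine the spectrum of $M_n$ at every polynomial scale below the spectral radius. The eigenvalues at relative scale $n^{-k}$ are indexed by the partitions of $k$, have explicit asymptotics, and are positive and simple for large $n$.

## 1. Introduction

Let $\Delta_n$ be the half twist in the braid group $B_n$. Its positive divisors, the *simple braids*, correspond to permutations. Garside's normal form identifies the positive divisors of $\Delta_n^d$ with the sequences $(\sigma_1,\dots,\sigma_d)$ in $\mathfrak S_n$ such that $\operatorname{Des}(\sigma_{i+1}^{-1})\subseteq\operatorname{Des}(\sigma_i)$ for all $i<d$. Their number $b_{n,d}$ is the sum of the entries of $M_n^{d-1}$, where
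$$M_n(\sigma,\tau)=\mathbf 1\big[\operatorname{Des}(\tau^{-1})\subseteq\operatorname{Des}(\sigma)\big].$$
Let $\rho_n$ be the spectral radius of $M_n$, and let $p(n)$ be the number of partitions of $n$.

### Previous results

For fixed $n$ the growth series is rational (Charney [Ch]), and $M_n$ can be replaced by a matrix of size $p(n)$ (Dehornoy [De], Gebhardt [Geb]). The Perron–Frobenius theory for fixed $n$ was developed by Caruso [Ca] and by Gebhardt and Tawn [GT]. Three problems about the dependence on $n$ are raised in [De].

1. **The growth rate.** Question 3.14 of [De] asks for the asymptotic behaviour of $\rho_n$. The bounds I know of differ by an exponential factor:
$$c\,(4/\pi^2)^n\,n!\le\rho_n\le n!.$$
The lower bound comes from doubly alternating permutations; see Kolpakov and Rivin [KR].

2. **Enumeration at fixed length.** One has $\sum_n b_{n,2}z^n/n!^2=1/J_0(2\sqrt z)$, by Carlitz, Scoville and Vaughan [CSV]. I know of no earlier asymptotic formula for $b_{n,d}$ as $n\to\infty$ for any $d\ge3$.

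3. **The spectrum.** Conjecture 3.12 of [De] says that the characteristic polynomial of $M_{n-1}$ divides that of $M_n$. More precisely, it says that the nonzero spectrum gains $p(n)-p(n-1)$ simple eigenvalues. Hivert, Novelli and Thibon [HNT] proved the divisibility, and Foissy and Fromentin [FF] proved its analogue in type B. These results do not locate the new eigenvalues or address their simplicity.

### New results

Let $j=2.40482\ldots$ be the first positive zero of the Bessel function $J_0$, and put
$$\zeta=\frac{j^2}{4}=1.44579\ldots,\qquad \kappa=\frac{2}{jJ_1(j)}=1.60197\ldots$$

**Theorem A.** *As $n\to\infty$,*
$$\rho_n=\frac{\kappa}{\sqrt e}\;n!\,\zeta^{-n}\,\big(1+O(1/n)\big).$$
*Moreover, uniformly for all $d\ge2$,*
$$b_{n,d}=\sqrt e\;n!\,\rho_n^{\,d-1}\big(1+O(1/n)\big),\qquad \operatorname{tr}M_n^d=\rho_n^{\,d}\big(1+O(1/n)\big).$$

In particular $\rho_n/(n\rho_{n-1})\to4/j^2=0.69166\ldots$, which is close to, but different from, $\log 2$. For $n=8$ the main term is about $2052$, while $\rho_8\approx2066.6$.

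To describe the further eigenvalues, put
$$D_m=\det\big(J_{r-s}(j)\big)_{r,s=1}^m,\qquad \theta_k=\frac{\kappa\zeta}{k+1}\,\frac{D_{k+2}}{D_{k+1}}\quad(k\ge1),$$
and let $\theta_\lambda=\prod_i\theta_{\lambda_i}$ for a partition $\lambda$. We will see that all $\theta_k$ are positive and that
$$\theta_1=1,\qquad\theta_2=\frac{2(j^2+1)}{3j^2},\qquad\theta_3=\frac{6(j^2-2)}{j^2(j^2+1)}.$$

**Theorem B.** *For every $n$, the matrix $M_n$ has exactly $p(n)$ nonzero eigenvalues, counted with multiplicity. Fix $k\ge0$. For all sufficiently large $n$, the following hold.*

1. *The $p(0)+\dots+p(k)$ eigenvalues of $M_n$ of largest modulus are real, positive and algebraically simple.*
2. *They can be labelled $\rho_{n,\lambda}$ by the partitions with $|\lambda|\le k$, in such a way that*
$$\rho_{n,\lambda}\sim\theta_\lambda\,(\zeta/n)^{|\lambda|}\rho_n\sim\theta_\lambda\,\rho_{n-|\lambda|}.$$
*All other eigenvalues are $O_k(n^{-k-1}\rho_n)$.*
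3. *The number $\rho_{n,\lambda}$ is an eigenvalue of $M_{n-1}$ if and only if $\lambda$ has a part equal to $1$.*

Thus the simplicity conjectured by Dehornoy holds for any fixed number of leading eigenvalues once $n$ is large. Simplicity of *all* the new eigenvalues for every $n$ is not proved here.

A braid with normal form $x_1\cdots x_d$, with no factor equal to $1$ or $\Delta_n$, is *rigid* if the pair $(x_d,x_1)$ is also normal.

**Corollary C.** *The following hold uniformly for $d\ge2$, with relative error $O(1/n)$.*

1. *The ball of radius $d$ in $B_n$, with respect to the simple braids and their inverses, has $\sqrt e\,(d+1)\,n!\,\rho_n^{\,d-1}$ elements.*
2. *Among the braids of infimum $0$ and canonical length $d$, the proportion of rigid braids is $\kappa e^{-1}\zeta^{-n}$.*

### Method

We transfer $M_n$ to an operator on symmetric functions. After rescaling, the kernel of this operator in power-sum coordinates converges to a Gaussian. A Cauchy–Binet expansion then separates the eigenvalues scale by scale. Simplicity requires the numbers $\theta_\lambda$ at each scale to be distinct. We deduce this from the transcendence of $j$ and from the real singularities of a rational solution of the discrete Painlevé II equation.

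Throughout, $C$ denotes a positive constant that is independent of $n$ and may change from line to line.

## 2. Reduction to symmetric functions

Let $\Lambda_n$ be the real space of symmetric functions of degree $n$, with the Hall inner product. We write $h_m,e_m,p_m$ for the complete, elementary and power-sum functions. Define $T_n:\Lambda_n\to\Lambda_n$ by
$$T_ng=\sum_{\alpha}(-1)^{n-\ell(\alpha)}\,h_\alpha\,\langle e_\alpha,g\rangle,$$
where $\alpha$ runs over the compositions of $n$ and $\ell(\alpha)$ is the number of parts.

**Lemma 1.** *The operator $T_n$ is invertible. Its eigenvalues are the nonzero eigenvalues of $M_n$, with the same multiplicities. Moreover $b_{n,d}=\langle p_1^n,T_n^{d-1}p_1^n\rangle$.*

*Proof.* For $S\subseteq\{1,\dots,n-1\}$, let $\alpha(S)$ be the composition recording the block sizes obtained by joining $i$ to $i+1$ for each $i\in S$. Put
$$U(\sigma,S)=\mathbf 1[S\cap\operatorname{Des}\sigma=\emptyset],\qquad V(S,\tau)=\mathbf 1[S\subseteq\operatorname{Des}\tau^{-1}],\qquad\Sigma=\operatorname{diag}\big((-1)^{|S|}\big).$$
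Inclusion–exclusion gives $M_n=U\Sigma V$.

The number of permutations with given inverse descent set and descent set is the inner product of the two corresponding ribbon Schur functions [St, §7.23]. Summing over these sets gives
$$(VU)(S,S')=\langle e_{\alpha(S)},h_{\alpha(S')}\rangle .$$
Let $\mathsf h$ and $\mathsf e$ be the linear maps sending the basis vector $S$ to $h_{\alpha(S)}$ and $e_{\alpha(S)}$. Then $VU=\mathsf e^*\mathsf h$ and $T_n=\mathsf h\Sigma\mathsf e^*$. So $M_n$ and $T_n$ both have the same nonzero spectrum as $\Sigma VU$.

The row $\emptyset$ of $V$ and the column $\emptyset$ of $U$ consist of ones. Hence
$$b_{n,d}=\big(VU(\Sigma VU)^{d-1}\big)(\emptyset,\emptyset)=\langle p_1^n,T_n^{d-1}p_1^n\rangle.$$

Finally, grouping compositions by their sorted parts writes $T_n=\sum_{\lambda\vdash n}t_\lambda h_\lambda\langle e_\lambda,\cdot\rangle$ with every $t_\lambda\neq0$. Both $(h_\lambda)$ and $(e_\lambda)$ are bases, so $T_n$ is invertible. ∎

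## 3. The constants $\theta_k$

**Proposition 2.** *We have $D_m>0$ for all $m\ge2$, and $\theta_1=1$. If $\lambda\ne\mu$ are partitions of the same integer, then $\theta_\lambda\ne\theta_\mu$.*

We use three published results. Let $\mathcal D_m(\eta)=\det(I_{r-s}(2\eta))_{r,s=1}^m$, where $I_r$ is the modified Bessel function. Since $I_r(\mathrm i j)=\mathrm i^rJ_r(j)$, we have $D_m=\mathcal D_m(\mathrm ij/2)$.

* **Gessel [Ges].** One has $\mathcal D_m(\eta)=\sum_{N\ge0}\pi_{N,m}\,\eta^{2N}/N!$. Here $\pi_{N,m}$ is the probability that a uniform permutation of $N$ letters has no increasing subsequence longer than $m$.

* **Discrete Painlevé II** (Borodin [Bo, Theorem 1]; also proved by Baik and by Adler and van Moerbeke). Define $\xi_0=-1$, $\xi_1=I_1(2\eta)/I_0(2\eta)$ and
$$\xi_{m+1}+\xi_{m-1}=\frac{m\,\xi_m}{\eta(\xi_m^2-1)}.$$
Then $\mathcal D_{m+1}\mathcal D_{m-1}/\mathcal D_m^2=1-\xi_m^2$ for $m\ge1$, as meromorphic functions of $\eta$.

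* **Siegel [Si].** The function $J_0$ takes transcendental values at nonzero algebraic points. In particular $j$ is transcendental.

### Positivity

Directly, $D_2=J_1(j)^2$ and $D_3=2J_1(j)^2J_2(j)=4J_1(j)^3/j$. This gives $D_2>0$ and $\theta_1=1$.

The union bound gives $1-\pi_{N,m}\le\binom N{m+1}/(m+1)!$. By Gessel's formula, for $m\ge3$,
$$|D_m-e^{-\zeta}|\le\frac{e^\zeta\zeta^{m+1}}{(m+1)!^2}<0.04<e^{-\zeta}.$$
Hence $D_m>0$.

### A rational solution

Let $s$ be an indeterminate and put $v=s^2$. Define
$$X_2=1,\qquad X_3=\frac1s,\qquad X_{m+1}+X_{m-1}=\frac{2mX_m}{s(X_m^2-1)}\quad(m\ge3).\tag{1}$$
For odd $m$ put $Y_m=sX_m$. The recurrence becomes
$$X_{m+1}+X_{m-1}=\frac{2mY_m}{Y_m^2-v}\quad(m\text{ odd}),\qquad Y_{m+1}+Y_{m-1}=\frac{2mX_m}{X_m^2-1}\quad(m\text{ even}).\tag{2}$$
Write $\mathcal H_r=1+\frac12+\dots+\frac1r$. Induction in (2) shows that $X_{2r}$ and $Y_{2r+1}$ are well-defined elements of $\mathbb Q(v)$, regular at $v=0$, with values
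$$X_{2r}(0)=2r\mathcal H_r-1,\qquad Y_{2r+1}(0)=1/\mathcal H_r.\tag{3}$$
For the induction, note that $X_{2r}(0)+1=2r\mathcal H_r$ and $X_{2r}(0)-1=2r\mathcal H_{r-1}$.

Consequently $W_m=1-X_m^2$ is a nonzero element of $\mathbb Q(v)$ for every $m\ge3$. For example,
$$W_3=1-\frac1v,\qquad X_4=\frac{5+v}{1-v},\qquad W_4=-\frac{12(v+2)}{(1-v)^2}.$$
By Siegel's theorem, $W_m(-j^2)$ is finite and nonzero.

Now let $\eta\to\mathrm ij/2$. Then $\xi_1\to\infty$, so $\omega=\xi_1/(\eta(\xi_1^2-1))$ tends to $0$. The recurrence for $\xi_m$ gives
$$\xi_2=1+\omega\to1,\qquad \xi_3=-\frac1{\xi_1}+\frac1{\eta(2+\omega)}\to\frac1{\mathrm ij}.$$
By induction, $\xi_m$ tends to the value of $X_m$ at $s=\mathrm ij$ for every $m\ge2$. Therefore $D_{m+1}D_{m-1}/D_m^2=W_m(-j^2)$ for $m\ge3$, and
$$\theta_k=\frac2{k+1}\prod_{m=3}^{k+1}W_m(-j^2).\tag{4}$$

**Lemma 3.** *For every $m\ge3$ there is a real $v_m\neq0$ at which $W_m$ vanishes while $W_3,\dots,W_{m-1}$ are finite and nonzero.*

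*Proof.* We use the singularity pattern $(1,\infty,-1)$ of (1), an instance of singularity confinement [GRP].

*Even $m$.* We prove the following by induction. There is $v_m<0$ such that, on $[v_m,0]$ and for $3\le l\le m$:

* the functions $Y_l$ with $l$ odd are finite;
* the functions $X_l$ with $l$ even are finite and greater than $1$, with the single exception $X_m(v_m)=1$.

This suffices, because $W_l=1-Y_l^2/v\ge1$ for odd $l$ and $v<0$.

For $m=4$, take $v_4=-2$. Assume the claim for $m$. By (2) and (3), both $Y_{m+1}$ and $X_{m+2}$ are finite on $(v_m,0]$. As $v\downarrow v_m$, we have $Y_{m+1}\to+\infty$, and therefore $X_{m+2}\to-1$. Since $X_{m+2}(0)>1$, we can take $v_{m+2}$ to be the largest solution of $X_{m+2}=1$ in $(v_m,0)$.

*Odd $m$.* We now use the variable $s>0$ and prove the following by induction. There is $s_m>0$ such that $X_3,\dots,X_m$ are finite and greater than $1$ on $(0,s_m]$, with the single exception $X_m(s_m)=1$. Then $v_m=s_m^2$ has the required property.

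For $m=3$, take $s_3=1$. Assume the claim for $m$, and let $0<s<s_m$. Then $X_{m+1}$ is finite, and we first show that it exceeds $1$. Put
$$\alpha_l=s(X_l+1)(X_{l+1}-1).$$
By (1), $(X_l-1)\alpha_l+(X_l+1)\alpha_{l-1}=2lX_l$. Equivalently,
$$\alpha_l-l=\frac{X_l+1}{X_l-1}\,(l-\alpha_{l-1})\qquad(3\le l\le m).$$
The fraction exceeds $1$, and $\alpha_2=2-2s\le2$. It follows successively that $\alpha_l\ge l+1$ for odd $l$ and $\alpha_l\le l$ for even $l$. In particular $\alpha_m>0$, so $X_{m+1}>1$.

Hence $X_{m+2}$ is finite on $(0,s_m)$. By (3), it tends to $+\infty$ as $s\downarrow0$. As $s\uparrow s_m$, we have $X_{m+1}\to+\infty$, and therefore $X_{m+2}\to-1$. Take $s_{m+2}$ to be the smallest solution of $X_{m+2}=1$ in $(0,s_m)$. ∎

*End of the proof of Proposition 2.* Suppose that $|\lambda|=|\mu|$ and $\theta_\lambda=\theta_\mu$. Let $\lambda',\mu'$ be the conjugate partitions. By (4), the function
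$$\prod_{k\ge2}W_{k+1}^{\lambda'_k-\mu'_k}\in\mathbb Q(v)$$
takes a nonzero rational value at the transcendental point $-j^2$. It is therefore a nonzero constant.

If some exponent were nonzero, we could take the largest such $k$, and Lemma 3 would give a zero or a pole at $v_{k+1}$. Thus $\lambda'_k=\mu'_k$ for all $k\ge2$. Since the sizes agree, $\lambda=\mu$. ∎

## 4. The kernel of $T_n$

Let $x=(x_2,x_3,\dots)$ and $y=(y_2,y_3,\dots)$. Specialize symmetric functions by $p_1=1$ and $p_k=\sqrt k\,x_k$, or respectively $p_k=\sqrt k\,y_k$. Thus
$$\sum_mh_m(x)t^m=\exp\Big(t+\sum_{k\ge2}\frac{x_kt^k}{\sqrt k}\Big),\qquad\sum_me_m(y)t^m=\exp\Big(t+\sum_{k\ge2}\frac{(-1)^{k-1}y_kt^k}{\sqrt k}\Big).$$
The kernel of $T_n$ is
$$K_n(x,y)=\sum_\alpha(-1)^{n-\ell(\alpha)}h_\alpha(x)e_\alpha(y)=[z^n]\frac1{F(z;x,y)},\qquad F=\sum_{m\ge0}(-z)^mh_m(x)e_m(y).$$
This is a commutative form of the Bessel identity noted in [HNT, §4].

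At the origin, $F$ equals $f(z)=J_0(2\sqrt z)$. The only zero of $f$ in $|z|\le3$ is $\zeta$, and $-\zeta f'(\zeta)=1/\kappa$.

We consider finitely supported complex sequences, with the norm
$$\|(x,y)\|=\sup_k3^k\max(|x_k|,|y_k|).$$
"Holomorphic" means holomorphic in every finite set of variables. All bounds are independent of that set.

**Lemma 4.** *There are $\delta>0$ and holomorphic functions $\phi$ and $A_n$ on $\|(x,y)\|<2\delta$ such that*
$$K_n=\kappa\zeta^{-n}A_ne^{n\phi},\qquad|\phi|,|A_n|\le C,\qquad\phi(0)=0,\qquad A_n(0)=1+O((2/3)^n).$$

*Proof.* Let $r=\|(x,y)\|\le1$. On $|t|=2$, both generating functions above differ from $e^t$ by $O(r)$. Cauchy's estimate gives
$$|h_m(x)e_m(y)-m!^{-2}|\le Cr\,4^{-m}.$$
So $F$ is holomorphic in $|z|<4$, and $F=f+O(r)$ on $|z|\le3$.

For small $r$, Rouché's theorem shows that $F$ has a single zero $z_*=z_*(x,y)$ in $|z|\le3$. This zero is simple, depends holomorphically on $(x,y)$, and satisfies $|z_*-\zeta|<1/4$. Both $|\partial_zF(z_*)|$ and $\min_{|z|=3}|F|$ are bounded below. The residue theorem gives
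$$K_n=-\frac{z_*^{-n-1}}{\partial_zF(z_*)}+O(3^{-n}).$$
Take $\phi=\log(\zeta/z_*)$ and $A_n=z_*^nK_n/\kappa$. ∎

Write the linear and quadratic parts of $\phi$ as
$$\phi_1=\sum_kc_kx_k+\sum_kc'_ky_k,\qquad\phi_2=\psi(x)+\psi'(y)+\sum_{k,l\ge2}\Gamma_{kl}x_ky_l,$$
where $\psi$ and $\psi'$ are quadratic forms. Cauchy's estimates on complex lines through $0$ give, for $r=\|(x,y)\|\le\delta$,
$$|c_k|,|c'_k|\le C3^k,\qquad|\phi-\phi_1|\le Cr^2,\qquad|A_n-A_n(0)|\le Cr.\tag{5}$$

**Lemma 5.** *The $c_k$ are real, $c'_k=(-1)^{k-1}c_k$, and $c_2c_2'=-1/2$. Moreover*
$$\sum_{k,l}\Gamma_{kl}x_ky_l=\sum_{r\ge2}\zeta^{r-1}\theta_{r-1}\,\tilde x_r\tilde y_r,$$
*where $\tilde x_r-x_r$ is a formal linear combination of the $x_k$ with $k>r$, and likewise for $\tilde y_r-y_r$.*

*Proof.* For a polynomial $q$, put
$$\mathcal L[q]=-\kappa\sum_{m\ge0}\frac{(-\zeta)^m}{m!^2}\,q(m).$$
Then $\mathcal L[1]=0$, $\mathcal L[m]=1$ and $\mathcal L[m^2]=0$. Let $(m)_k$ be the falling factorial, and set
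$$u_k=\mathcal L[(m)_k],\qquad q_k=(m)_k-u_km.$$
Thus $u_2=-1$ and $\mathcal L[q_k]=0$.

At the origin,
$$m!\,\partial_{x_k}h_m=\frac{(m)_k}{\sqrt k},\qquad m!\,\partial_{y_l}e_m=\frac{(-1)^{l-1}(m)_l}{\sqrt l}.$$
Differentiating the identity $F(\zeta e^{-\phi};x,y)=0$ at the origin therefore gives
$$c_k=\frac{u_k}{\sqrt k},\qquad c'_l=\frac{(-1)^{l-1}u_l}{\sqrt l},\qquad\Gamma_{kl}=\frac{(-1)^{l-1}}{\sqrt{kl}}\,\mathcal L[q_kq_l].$$
This proves the assertions about $c_k$ and $c'_k$.

The power series of the Bessel functions gives
$$\mathcal L[(m)_k(m)_l]=-\kappa(-1)^k\zeta^{(k+l)/2}J_{k-l}(j).$$
So the Gram determinant of $(m)_0,\dots,(m)_r$ with respect to $\mathcal L$ is $(-\kappa)^{r+1}(-\zeta)^{r(r+1)/2}D_{r+1}$.

The basis $1,m,q_2,\dots,q_r$ has the same Gram determinant. In this basis, the first row and the first column of the Gram matrix are $(0,1,0,\dots,0)$. Hence, for $r\ge1$,
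$$\det\big(\mathcal L[q_kq_l]\big)_{k,l=2}^r=-(-\kappa)^{r+1}(-\zeta)^{r(r+1)/2}D_{r+1}.$$
By Proposition 2, all leading principal minors of $\Gamma$ are nonzero. The ratio of the minor ending at $r$ to the one ending at $r-1$ is
$$\frac{\kappa\zeta^r}{r}\,\frac{D_{r+1}}{D_r}=\zeta^{r-1}\theta_{r-1}.$$
The last assertion is now the lower–diagonal–upper factorization of $\Gamma$. ∎

## 5. A graded factorization of $T_n$

Let $a=(a_2,a_3,\dots)$ range over the finitely supported sequences of nonnegative integers. Put
$$a!=\prod_k a_k!,\qquad\ell(a)=\sum_k a_k,\qquad|a|=\sum_k ka_k,\qquad w(a)=\sum_k(k-1)a_k.$$
We call $w(a)$ the *weight* of $a$. We have $2\ell(a)\le|a|\le2w(a)$.

Associate with $a$ the partition $\lambda(a)$ of $w(a)$ that has $a_k$ parts equal to $k-1$. This is a bijection, so there are $p(w)\le2^w$ indices of weight $w$.

An orthonormal basis of $\Lambda_n$ is
$$\frac{p_1^{n-|a|}\prod_{k\ge2}(p_k/\sqrt k)^{a_k}}{\sqrt{(n-|a|)!\,a!}}\qquad(|a|\le n).$$
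For a power series $\Psi(x,y)$, define the matrix $[\Psi]$ by $[\Psi]_{ab}=\sqrt{a!\,b!}\,[x^ay^b]\Psi$. In the basis above,
$$(T_n)_{ab}=\sqrt{(n-|a|)!\,(n-|b|)!}\;[K_n]_{ab}.\tag{6}$$

Let $\mathsf m(g)$ be the matrix of multiplication by a power series $g$ in the basis $x^a/\sqrt{a!}$. Then
$$[g(x)\,\Psi\, g'(y)]=\mathsf m(g)\,[\Psi]\,\mathsf m(g')^{\mathsf T}$$
for any two series $g,g'$. The entry $\mathsf m(g)_{ab}$ vanishes unless $a\ge b$ componentwise. So this identity remains true when all indices are restricted to $|a|\le n$.

Put $\varepsilon=n^{-1/2}$ and $Z_n=\kappa\,n!\,\zeta^{-n}$. Define
$$g=\exp\Big(\sum_kc_k\varepsilon^{k-2}x_k\Big),\qquad g'=\exp\Big(\sum_kc'_k\varepsilon^{k-2}x_k\Big),\qquad\Psi_n=\big(A_ne^{n(\phi-\phi_1)}\big)(\varepsilon x,\varepsilon y).$$
Let $\gamma_a=n^{|a|}(n-|a|)!/n!$. On the indices with $|a|\le n$, define the matrices
$$P=\operatorname{diag}(\sqrt{\gamma_a})\,\mathsf m(g),\qquad Q=\operatorname{diag}(\sqrt{\gamma_a})\,\mathsf m(g'),\qquad E=\operatorname{diag}(\varepsilon^{w(a)}),$$
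$$G=[\Psi_n],\qquad H=Q^{\mathsf T}P.$$
Substitute $\varepsilon^kx_k$ for $x_k$ and $\varepsilon^ky_k$ for $y_k$ in Lemma 4. Together with (6), this gives the exact identity
$$\widehat T:=T_n/Z_n=P\,E\,G\,E\,Q^{\mathsf T}.\tag{7}$$

Write $P_b,Q_b$ for the columns of $P,Q$. Call an infinite matrix $L$ *unitriangular* if $L_{ab}=\delta_{ab}$ whenever $w(a)\le w(b)$.

**Proposition 6.** *For $n\ge100$,*
$$\|P_b\|_2,\ \|Q_b\|_2\le C^{1+w(b)},\qquad|G_{ab}|,\ |H_{ab}|\le C^{1+w(a)+w(b)},\qquad H_{00}=e^{-1/2}+O(1/n).$$
*There are unitriangular matrices $L_1,\dots,L_4$ such that, entrywise as $n\to\infty$,*
$$G\to G^\infty=L_1\operatorname{diag}\big(\zeta^{w(a)}\theta_{\lambda(a)}\big)L_2^{\mathsf T},\qquad H\to H^\infty=e^{-1/2}L_3L_4^{\mathsf T}.$$

*Proof.* **The matrix $G$.** Put $N=\ell(a)+\ell(b)$, so that $N\le n$. The case $N=0$ is covered by Lemma 4.

For $N>0$, use the polydisc $\|(x,y)\|\le r$ with $r=\delta\sqrt{N/n}$. By (5), $|A_ne^{n(\phi-\phi_1)}|\le Ce^{CN}$ there. Since $a!\,b!\le N^N$, Cauchy's estimate gives
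$$|G_{ab}|\le N^{N/2}\varepsilon^N\cdot Ce^{CN}\,3^{|a|+|b|}\,r^{-N}=Ce^{CN}\,3^{|a|+|b|}\,\delta^{-N}.$$
This is the required bound.

In any finite set of variables, $\Psi_n\to e^{\phi_2}$ locally uniformly. Hence $G\to[e^{\phi_2}]$ entrywise. By Lemma 5,
$$e^{\phi_2}=\sum_a\zeta^{w(a)}\theta_{\lambda(a)}\,\frac{e^{\psi(x)}\tilde x^a}{\sqrt{a!}}\,\frac{e^{\psi'(y)}\tilde y^a}{\sqrt{a!}}.$$
The series $e^{\psi(x)}\tilde x^a$ is $x^a$ plus monomials of strictly larger weight, and the same holds in $y$. This gives the factorization of $G^\infty$.

**The matrices $P$ and $Q$.** We have $\gamma_a=\prod_{i<|a|}n/(n-i)$. The factors increase with $i$, so
$$1\le\gamma_a\le(n^n/n!)^{|a|/n}\le e^{|a|}.$$
Also $1-\gamma_a^{-1}\le|a|^2/n$. Set $\gamma_a=0$ for $|a|>n$. Then, for all $a$,
$$|\gamma_a-1|\le|a|^2e^{|a|}/n\le2\cdot6^{|a|}/n.\tag{8}$$
Using $(a+b)!/(a!\,b!)\le2^{|a|+|b|}$, we obtain
$$|P_{a+b,b}|^2=\gamma_{a+b}\frac{(a+b)!}{a!\,b!}\prod_k\frac{(c_k^2n^{2-k})^{a_k}}{a_k!}\le6^{|b|}\prod_k\frac{(6^kc_k^2\,100^{2-k})^{a_k}}{a_k!}.\tag{9}$$
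The sum of the last product over $a$ is $\exp\big(\sum_k6^kc_k^2\,100^{2-k}\big)$, which is finite by (5). The same estimate holds for $Q$. This proves the bounds on the columns, and Cauchy–Schwarz gives the bound on $H$.

**The matrix $H$.** By (8) and the summability in (9),
$$H_{00}=\sum_a\gamma_a\prod_k\frac{(c_kc'_kn^{2-k})^{a_k}}{a_k!}=\exp\Big(\sum_kc_kc'_kn^{2-k}\Big)+O(1/n)=e^{-1/2}+O(1/n).$$

By (9) and dominated convergence, each column of $P$ converges in $\ell^2$ to the corresponding column of $L_3=\mathsf m(e^{c_2x_2})$. Likewise the columns of $Q$ converge to those of $L_4=\mathsf m(e^{c'_2x_2})$. Hence $H\to L_4^{\mathsf T}L_3$ entrywise.

In the basis $x^a/\sqrt{a!}$, the transpose of multiplication by $x_2$ is $\partial/\partial x_2$. So $L_4^{\mathsf T}$ acts on entire functions as the translation $x_2\mapsto x_2+c_2'$. Therefore
$$L_4^{\mathsf T}L_3=e^{c_2c_2'}L_3L_4^{\mathsf T}=e^{-1/2}L_3L_4^{\mathsf T}.\qquad∎$$

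## 6. Proofs of Theorem A and Corollary C

By (7),
$$\widehat T=\sum_{a,b}\varepsilon^{w(a)+w(b)}G_{ab}\,P_aQ_b^{\mathsf T}.$$
By Proposition 6, the terms with $w(a)+w(b)\ge2$ have total trace norm $O(\varepsilon^2)$. If $w(a)+w(b)=1$, then $G_{ab}$ is $\varepsilon$ times a first derivative of $A_n$ at $0$, so these two terms are also $O(\varepsilon^2)$. Finally $G_{00}=A_n(0)$. Therefore
$$\widehat T=B+O(1/n)\quad\text{in trace norm},\qquad B=P_0Q_0^{\mathsf T}.$$

The matrix $B$ has rank one and bounded norm, and $B_{00}=1$. Its nonzero eigenvalue is $\beta=H_{00}=e^{-1/2}+O(1/n)$. Its resolvent
$$(z-B)^{-1}=\frac1z+\frac{B}{z(z-\beta)}$$
has norm at most $C(|z|^{-1}+|z-\beta|^{-1})$.

By a Neumann series, the spectrum of $\widehat T$ lies within $O(1/n)$ of $\{0,\beta\}$. For the same reason, the spectral projection $\Pi$ of $\widehat T$ for the disc $|z-\beta|<1/4$ satisfies $\Pi=B/\beta+O(1/n)$ in operator norm. In particular $\Pi$ has rank one for large $n$.

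The corresponding eigenvalue $\hat\rho$ is real and dominant, and equals $e^{-1/2}+O(1/n)$. By Lemma 1, $\rho_n=Z_n\hat\rho$. This is the first assertion of Theorem A.

Write $\widehat T=\hat\rho\,\Pi+R$, so that $R\Pi=\Pi R=0$. The matrix $B-\hat\rho\,\Pi$ has rank at most two and norm $O(1/n)$. Hence $R$ has trace norm $O(1/n)$. For large $n$, uniformly in $m\ge1$, we get
$$(T_n/\rho_n)^m=\Pi+(R/\hat\rho)^m=\Pi+O(1/n)\quad\text{in trace norm}.$$
By Lemma 1, $b_{n,d}=n!\,(T_n^{d-1})_{00}$ and $\operatorname{tr}M_n^d=\operatorname{tr}T_n^d$. Since $\Pi_{00}=\sqrt e+O(1/n)$ and $\operatorname{tr}\Pi=1$, Theorem A follows. ∎

*Proof of Corollary C.* Every braid has a unique normal form $\Delta_n^qx_1\cdots x_r$ with no $x_i$ equal to $1$ or $\Delta_n$. Its word length is $\max(q+r,r,-q)$; see [Ch].

Let $\nu_r$ be the number of possible sequences $(x_1,\dots,x_r)$. Then $b_{n,d}=\sum_{r\le d}(d-r+1)\nu_r$. The ball of radius $d$ has cardinality
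$$\sum_{r\le d}(2d-r+1)\nu_r=(d+1)b_{n,d}-d\,b_{n,d-1}.$$
By Theorem A and $b_{n,1}=n!$, we have $b_{n,d-1}/b_{n,d}=O(1/\rho_n)$. Part 1 follows.

A cyclically normal sequence that contains $1$ or $\Delta_n$ is constant. So the number of rigid braids in part 2 is $\operatorname{tr}M_n^d-2$. Divide by $\nu_d=b_{n,d}-2b_{n,d-1}+b_{n,d-2}$, where $b_{n,0}=1$, and apply Theorem A. ∎

## 7. Proof of Theorem B

The count of nonzero eigenvalues is Lemma 1. For the remaining assertions, put
$$\chi_\lambda=e^{-1/2}\zeta^{|\lambda|}\theta_\lambda,\qquad N_k=\sum_{i<k}(k-i)\,p(i).$$

**Proposition 7.** *For each fixed $k\ge0$, locally uniformly in $t\in\mathbb C$,*
$$n^{-N_k}\det\big(1-t\,n^k\,\widehat T\big)\longrightarrow\prod_{|\lambda|<k}(-t\chi_\lambda)\prod_{|\lambda|=k}(1-t\chi_\lambda).$$

*Proof.* For a finite set $S$ of indices, define its excess by
$$\operatorname{ex}(S)=N_k+\sum_{a\in S}(w(a)-k)=\sum_{a\notin S,\ w(a)<k}(k-w(a))+\sum_{a\in S,\ w(a)>k}(w(a)-k).$$
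The excess is nonnegative. It vanishes exactly when $S$ contains all indices of weight less than $k$ and none of weight greater than $k$.

By (7), $\widehat T$ has the same characteristic polynomial as $EGEH$. Expanding in principal minors and applying the Cauchy–Binet formula gives
$$n^{-N_k}\det(1-tn^k\widehat T)=\sum_{|S|=|S'|}(-t)^{|S|}\,\varepsilon^{\operatorname{ex}(S)+\operatorname{ex}(S')}\det G_{S,S'}\,\det H_{S',S}.\tag{10}$$
Here $S$ and $S'$ run over sets of indices with $|a|\le n$.

We first justify taking the limit term by term. In $G$ or $H$, divide row $a$ by $(2C)^{w(a)}$ and column $b$ by $(2C)^{w(b)}$, with $C$ as in Proposition 6. Each resulting row has $\ell^2$ norm at most
$$C\Big(\sum_b4^{-w(b)}\Big)^{1/2}\le C\sqrt2.$$
Let $t$ range over a fixed compact set. By Hadamard's inequality, there is a constant $C_1$ such that, whenever $\varepsilon\le\varepsilon_0$, the term $(S,S')$ of (10) has modulus at most $\Omega(S)\Omega(S')$, where
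$$\Omega(S)=\varepsilon_0^{\operatorname{ex}(S)}\prod_{a\in S}C_1^{1+w(a)}.$$
Summing over all finite sets of indices gives
$$\sum_S\Omega(S)=\prod_{w(a)\le k}\big(\varepsilon_0^{k-w(a)}+C_1^{1+w(a)}\big)\prod_{w(a)>k}\big(1+\varepsilon_0^{w(a)-k}C_1^{1+w(a)}\big).$$
This is finite if we choose $\varepsilon_0<1/(2C_1)$. So dominated convergence applies, and only the pairs with $\operatorname{ex}(S)=\operatorname{ex}(S')=0$ contribute to the limit.

Let $S$ have excess zero and let $L$ be unitriangular. Then the rows of $L$ indexed by $S$ are supported in $S$, and $\det L_{S,S}=1$. For $S$ and $S'$ of excess zero and equal size, Proposition 6 therefore gives
$$\det G^\infty_{S,S'}=\delta_{S,S'}\prod_{a\in S}\zeta^{w(a)}\theta_{\lambda(a)},\qquad\det H^\infty_{S',S}=\delta_{S,S'}\,e^{-|S|/2}.$$
The limit of (10) is thus $\sum_{\operatorname{ex}(S)=0}\prod_{a\in S}(-t\chi_{\lambda(a)})$, which is the stated product. ∎

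**Parts 1 and 2.** The zeros of $\det(1-tn^k\widehat T)$ are the numbers $Z_n/(n^k\rho)$, where $\rho$ runs over the nonzero eigenvalues of $M_n$ with multiplicity. By Proposition 2, the limit polynomial has a *simple* positive zero $1/\chi_\lambda$ for each partition $\lambda$ of $k$.

By Hurwitz's theorem, a small disc centred at $1/\chi_\lambda$ contains exactly one zero for large $n$, counted with multiplicity. The polynomial has real coefficients, so this zero is real. We obtain a positive, algebraically simple eigenvalue
$$\rho_{n,\lambda}\sim\chi_\lambda\,n^{-k}Z_n\sim\theta_\lambda(\zeta/n)^k\rho_n\sim\theta_\lambda\,\rho_{n-k},$$
where the last two equivalences follow from Theorem A. This applies to every $k$.

Now fix $k$. By Hurwitz's theorem again, any sufficiently large fixed disc contains exactly $p(0)+\dots+p(k)$ zeros for large $n$. The eigenvalues $\rho_{n,\lambda}$ with $|\lambda|\le k$ account for all of them. Hence all other eigenvalues are $o(n^{-k}\rho_n)$, uniformly. Applying this with $k+1$ in place of $k$ improves the bound to $O_k(n^{-k-1}\rho_n)$.

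**Part 3.** Let $|\mu|<k$. By the divisibility theorem of [HNT], $\rho_{n-1,\mu}$ is an eigenvalue of $M_n$. Since $\theta_1=1$, it is asymptotic to $\rho_{n,\mu\cup(1)}$. By part 2 and Proposition 2, no other eigenvalue of $M_n$ has these asymptotics. So for large $n$,
$$\rho_{n-1,\mu}=\rho_{n,\mu\cup(1)}.$$
All remaining eigenvalues of $M_{n-1}$ are $O_k(n^{-k}\rho_{n-1})=O_k(n^{-k-1}\rho_n)$. For large $n$, none of them can equal a $\rho_{n,\lambda}$ with $|\lambda|\le k$. ∎
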